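# A short proof of the coset identification for the N=2 super-Virasoro nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi, Hillier, Kawahigashi, Longo and Xu proved that the $N=2$ super-Virasoro net with central charge $3n/(n+2)$ is the coset of $U(1)_{2n+4}$ in the product of $SU(2)_n$ with a complex free fermion. We give a short proof based on one identity: the affine $\mathfrak{sl}_2$ generators are matrix elements of the supercurrents between charged fermionic vacua.

## 1. Introduction

Let $n$ be a positive integer and $c_n=3n/(n+2)$. Consider the nets

$$\mathcal U=\mathcal A_{U(1)_{2n+4}}\ \subset\ \mathcal B=\mathcal A_{SU(2)_n}\otimes\mathcal A_{\mathrm{CAR}^{\otimes2}}$$

on the circle, and the coset net $\mathcal C_n(I)=\mathcal U(S^1)'\cap\mathcal B(I)$. Here $\mathcal U(S^1)$ is the von Neumann algebra generated by all $\mathcal U(I)$. Let $\mathcal A_{c_n}$ be the net generated by the $N=2$ super-Virasoro fields in the vacuum representation with central charge $c_n$. Di Vecchia, Petersen, Yu and Zheng [DPYZ] constructed such fields inside the coset. The key result of [CHKLX], on which its classification of $N=2$ nets with $c<3$ rests, is that they generate the coset.

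**Theorem 1** ([CHKLX, Theorem 5.10]). *For every positive integer $n$, $\mathcal A_{c_n}=\mathcal C_n$.*

### Earlier proofs

- The proof in [CHKLX] uses the classification of unitary $N=2$ representations, the sectors and fusion rules of the coset, $\alpha$-induction, spectral flow for nets, and a case distinction modulo 4.
- Creutzig and Linshaw [CL, Lemmas 8.6 and 8.7] proved the vertex algebra version. They reduce an infinite strong generating set in the universal algebra to a finite one by normally ordered relations, and then descend to the simple quotient. This is the shortest earlier proof I know.
- Sato [S] obtained the vertex algebra version from an equivalence of module categories. This builds on the inverse coset construction of Feigin, Semikhatov and Tipunin [FST]; see also [A].
- The vertex algebra version is also the first case of the $W$-superalgebra duality of Creutzig, Genra and Nakatsuka [CGN].

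The vertex algebra results pass to nets through the correspondence of [CKLW, CGH].

### What is new

The contribution is the proof, whose core is identity (5) and the short argument that follows it. The only representation theory it uses is the irreducibility of the given affine module and the boson–fermion correspondence. It needs no strong generators, decoupling relations, inverse coset, spectral flow, fusion rules, characters or classification theorem. It also treats all irreducible highest weight modules at all noncritical levels at once.

The idea of recovering the affine currents from the supercurrents is due to [FST], where it is done by adjoining a negative-definite lattice. Here a matrix element replaces that construction. Splitting off a Heisenberg Fock space is a standard device; see [LW, CKLR].

Section 2 fixes notation and Section 3 gives the new argument. Section 4 is the standard passage from fields to von Neumann algebras, written out so that no result of [CHKLX] is used.

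## 2. The fields

In Sections 2 and 3, the level $n$ may be any complex number other than $-2$. Indices $m,k,p$ are integers, and fermionic modes have indices in $\frac12+\mathbb Z$.

**The affine algebra.** Let $M$ be an irreducible highest weight module for $\widehat{\mathfrak{sl}}_2$ at level $n$. The nonzero brackets are

$$[h_m,e_k]=2e_{m+k},\qquad [h_m,f_k]=-2f_{m+k},$$

$$[h_m,h_k]=2nm\,\delta_{m+k,0},\qquad [e_m,f_k]=h_{m+k}+nm\,\delta_{m+k,0}.$$

Write $M[\lambda]$ for the $\lambda$-eigenspace of $h_0$.

**The fermion.** Let $F$ be the Fock space of a complex fermion:

$$\{\psi^+_r,\psi^-_s\}=\delta_{r+s,0},\qquad \{\psi^\pm_r,\psi^\pm_s\}=0,\qquad (\psi^+_r)^*=\psi^-_{-r},$$

with $\psi^\pm_r|0\rangle=0$ for $r>0$. The charged vacua $|p\rangle$ are the unit vectors determined by

$$|p\pm1\rangle=\psi^\pm_{\mp p-1/2}\,|p\rangle .$$

The vector $|p\rangle$ has energy $p^2/2$, and $\psi^\pm_s$ lowers energy by $s$. Hence

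$$\langle p\pm1|\,\psi^\pm_s\,|p\rangle=\delta_{s,\,\mp p-1/2}. \tag{1}$$

Let $j_m=\sum_r :\!\psi^+_r\psi^-_{m-r}\!:$ be the fermion current. The boson–fermion correspondence [K, §§5.1–5.2] says that

$$F=\bigoplus_{p\in\mathbb Z}F_p,\qquad F_p=\mathbb C[j_{-1},j_{-2},\dots]\,|p\rangle, \tag{2}$$

where $j_0$ acts on $F_p$ as $p$, and $j_m$ acts as $m\,\partial/\partial j_{-m}$ for $m>0$.

**The coset fields.** On $V=M\otimes F$ put $\kappa=\sqrt{2/(n+2)}$ and

$$G^+_r=\kappa\sum_m e_m\otimes\psi^+_{r-m},\qquad G^-_r=\kappa\sum_m f_m\otimes\psi^-_{r-m},$$

$$H_m=h_m-2j_m,\qquad J_m=j_m+\frac{H_m}{n+2}. \tag{3}$$

Then $[H_m,H_k]=(2n+4)m\,\delta_{m+k,0}$. Let $L^V_m$ be the sum of the Sugawara operators of $M$ and the Virasoro operators of $F$, and put

$$L^H_m=\frac1{4(n+2)}\sum_k:\!H_kH_{m-k}\!:\,,\qquad L_m=L^V_m-L^H_m .$$

The construction of [DPYZ] is the following commutator computation; see [S, §2.4] for these conventions. The operators $L_m,J_m,G^\pm_r$ commute with every $H_k$ and represent the Neveu–Schwarz $N=2$ algebra $\mathfrak{ns}$ with $c=c_n$. That is, $L_m$ satisfies the Virasoro relations with central charge $c$, and

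$$[L_m,J_k]=-kJ_{m+k},\qquad [J_m,J_k]=\tfrac c3m\,\delta_{m+k,0},$$

$$[L_m,G^\pm_r]=(\tfrac m2-r)G^\pm_{m+r},\qquad [J_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad \{G^\pm_r,G^\pm_s\}=0,$$

$$\{G^+_r,G^-_s\}=2L_{r+s}+(r-s)J_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}. \tag{4}$$

In particular, $\mathfrak{ns}$ acts on each multiplicity space

$$W_\mu=\{v\in V:\ H_0v=\mu v,\ \ H_mv=0\text{ for all }m>0\}.$$

## 3. The multiplicity spaces are irreducible

By (1), only one term of the sum defining $G^\pm_r$ survives between two charged vacua. Thus, for all $u\in M$ and $m,p\in\mathbb Z$,

$$\boxed{\begin{aligned}
(1\otimes\langle p+1|)\;G^+_{m-p-1/2}\;(u\otimes|p\rangle)&=\kappa\,e_mu,\\
(1\otimes\langle p-1|)\;G^-_{m+p-1/2}\;(u\otimes|p\rangle)&=\kappa\,f_mu.
\end{aligned}} \tag{5}$$

**Proposition 2.** *Every nonzero $W_\mu$ is an irreducible $\mathfrak{ns}$-module.*

*Proof.* Let $S\subset W_\mu$ be a nonzero submodule, and put $K=\mathbb C[H_{-1},H_{-2},\dots]\,S$. Then $K$ is invariant under $\mathfrak{ns}$ and all $H_m$. By (3) it is invariant under all $j_m$. So (2) gives

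$$K=\bigoplus_p K_p\otimes F_p,\qquad K_p=\{u\in M: u\otimes|p\rangle\in K\}.$$

Indeed, $j_0$ separates the charges, and a vector of $K$ with charge $p$ is a polynomial in the $j_{-m}$ with coefficients in $M$. Differentiation shows that the coefficient of a monomial of top degree lies in $K_p$. Subtract that term and repeat.

Since $K$ is invariant under $G^\pm_r$, identity (5) gives

$$e_mK_p\subset K_{p+1},\qquad f_mK_p\subset K_{p-1}.$$

The $e_m$ and $f_m$ generate $\widehat{\mathfrak{sl}}_2$ and $M$ is irreducible, so $\sum_pK_p=M$.

As $H_0=h_0-2j_0$ equals $\mu$ on $K$, we have $K_p\subset M[\mu+2p]$. These are distinct eigenspaces, so $K_p=M[\mu+2p]$ for every $p$. Therefore $K$ is the whole $\mu$-eigenspace of $H_0$, and $W_\mu\subset K$.

Finally, $\sum_{m>0}H_{-m}H_m$ acts on $H_{-m_1}\cdots H_{-m_k}S$ as the scalar $(2n+4)(m_1+\dots+m_k)$. Its kernel in $K$ is therefore $S$. It annihilates $W_\mu$, so $W_\mu=S$. ∎

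When $M$ is the vacuum module, $W_0$ is the commutant of $H$ in the vertex superalgebra $V$. Proposition 2 then says that this commutant is the irreducible $N=2$ vacuum module, which is the vertex algebra form of Theorem 1.

## 4. From fields to nets

Now let $n$ be a positive integer and $M$ the unitary vacuum module. Let $\mathcal H$ be the completion of $V$, with vacuum $\Omega$, energy $E=L^V_0$ and grading $\Gamma=e^{2\pi iE}$.

### 4.1 Definitions and standard facts

We use the Hermitian field $H$ and the two families of Hermitian fields

$$\mathsf B=\{h,\ e+f,\ i(e-f),\ \psi^++\psi^-,\ i(\psi^+-\psi^-)\},\qquad \mathsf A=\{L,\ J,\ G^1,\ G^2\},$$

where $G^1=(G^++G^-)/\sqrt2$ and $G^2=-i(G^+-G^-)/\sqrt2$. All are quasi-primary fields of the vertex superalgebra $V$. In particular, they are mutually local.

Each satisfies a linear energy bound: for some constants $a,b$,

$$\|X_sv\|\le a(1+|s|)^b\,\|(1+E)v\|\qquad(v\in V). \tag{6}$$

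The fermion modes are uniformly bounded, and for currents (6) is standard [BS, §2]. By (4) and $L_0\le E$,

$$\|G^i_rv\|^2+\|G^i_{-r}v\|^2\le\langle v,(2E+r^2)v\rangle .$$

This bounds $G^i$ by $(1+E)^{1/2}$. Applying it twice to $2L_m=\{G^1_{m-1/2},G^1_{1/2}\}$ gives (6) for $L$.

A *test function* for $X$ is a real smooth function $g(\theta)$ that is $2\pi$-periodic if $X$ is even and antiperiodic if $X$ is odd. Its support is regarded as a subset of $S^1$. Let $X(g)$ be the closure of $\sum_s\hat g_sX_s$, where $\hat g_s=\frac1{2\pi}\int_{-\pi}^{\pi}g(\theta)e^{-is\theta}d\theta$. We use two general facts about smeared fields.

**(F1) Strong commutativity** ([DF], [BS, §2]). Suppose that $X_s^*=X_{-s}$ and $[E,X_s]=-sX_s$ on $V$, and that (6) holds. Then $X(g)$ is self-adjoint, has $V$ as a core, and preserves $C^\infty(E)$. If two such smeared operators commute on $C^\infty(E)$, then their unitary groups commute.

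**(F2) Locality and covariance** ([CKLW, §6], [CGH, §4]). Quasi-primary fields of $V$ satisfying (6) supercommute on $C^\infty(E)$ when smeared with disjoint supports. The unitary implementing a Möbius transformation $\gamma$ conjugates $X(g)$ to $X(\tilde g)$, where $\tilde g$ is a test function with support $\gamma(\operatorname{supp}g)$.

The net $\mathcal B$ is the one generated by $\mathsf B$. Define $\mathcal A$ on the same Hilbert space using $\mathsf A$:

$$\mathcal B(I)=\{e^{iX(g)}:X\in\mathsf B,\ \operatorname{supp}g\subset I\}'',\qquad
\mathcal A(I)=\{e^{iX(g)}:X\in\mathsf A,\ \operatorname{supp}g\subset I\}''.$$

The net $\mathcal A_{c_n}$ is defined by the second formula on the completion of the irreducible vacuum module of $\mathfrak{ns}$. In [CHKLX] this definition is made away from $-1\in S^1$ and extended by covariance, which gives the same net.

The subnet $\mathcal U$ comes from the diagonal projective representation $\pi$ of the loop group $LU(1)$. A loop $\ell$ acts as $\operatorname{diag}(\ell,\ell^{-1})\in LSU(2)$ on the first factor and as the gauge transformation $\ell^{-2}$ on the fermion. (The sign of this exponent only reflects the naming of $\psi^\pm$.) Thus $\pi(e^{ig})=e^{iH(g)}$ up to a phase. The algebra $\mathcal U(I)$ is generated by the loops supported in $I$, and it lies in the even part of $\mathcal B(I)$.

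We also use two properties that $\mathcal B$ shares with every graded-local conformal net.

**(F3) Twisted duality** ([CKL, Theorem 5]). We have $\mathcal B(I)=(Z\mathcal B(I')Z^*)'$, where $I'$ is the complementary interval and $Z=(1-i\Gamma)/(1-i)$. Note that $ZyZ^*=y$ for even $y$, and $ZyZ^*=iy\Gamma$ for odd $y$.

**(F4) A subnet is determined by its vacuum space.** Let $\mathcal N\subset\mathcal B$ be a Möbius covariant subnet. If $x\in\mathcal B(I)$ and $x\Omega\in\overline{\mathcal N(S^1)\Omega}$, then $x\in\mathcal N(I)$.

We recall the proof of (F4). By the Bisognano–Wichmann property [CKL, Theorem 2], the modular group of $(\mathcal B(I),\Omega)$ preserves $\mathcal N(I)$. Takesaki's theorem [T] gives a conditional expectation $\varepsilon:\mathcal B(I)\to\mathcal N(I)$ such that $\varepsilon(x)\Omega$ is the projection of $x\Omega$ onto $\overline{\mathcal N(I)\Omega}$. By the Reeh–Schlieder theorem [CKL, Theorem 1], this space equals $\overline{\mathcal N(S^1)\Omega}$, and $\Omega$ is separating for $\mathcal B(I)$. Hence $\varepsilon(x)=x$.

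### 4.2 Proof of Theorem 1

We show that $\mathcal A(I)=\mathcal C_n(I)$ for every interval $I$, and that this net, on its vacuum Hilbert space $\mathcal H_{\mathcal A}=\overline{\mathcal A(S^1)\Omega}$, is $\mathcal A_{c_n}$.

*Step 1: $\mathcal A(I)\subset\mathcal C_n(I)$.* Let $X\in\mathsf A$ and $\operatorname{supp}g\subset I$. By (F2), $X(g)$ commutes on $C^\infty(E)$ with $ZY(g')Z^*$ whenever $Y\in\mathsf B$ and $\operatorname{supp}g'\subset I'$. By (F1) and (F3), $e^{iX(g)}\in\mathcal B(I)$. In particular, $e^{iX(g)}$ commutes with the even algebra $\mathcal U(I')$.

Since $[X_s,H_m]=0$, (F1) shows that $e^{iX(g)}$ also commutes with $e^{iH(g')}$ for every test function $g'$. Every loop in $U(1)$ is the product of a loop $e^{ig'}$ and a loop supported in $I'$: choose the latter to have the right winding number. Hence $e^{iX(g)}$ commutes with $\mathcal U(S^1)$.

*Step 2: $x\Omega\in\overline{W_0}$ for every $x\in\mathcal U(S^1)'$.* Such an $x$ commutes with every $H(g)$. Taking $g=\cos m\theta$ and $g=\sin m\theta$ gives

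$$\langle H_{-m}v,\,x\Omega\rangle=\langle v,\,xH_m\Omega\rangle=0\qquad(v\in V,\ m\ge0).$$

So each energy component of $x\Omega$ is annihilated by all $H_m$ with $m\ge0$, and therefore lies in $W_0$.

*Step 3: $\mathcal H_{\mathcal A}=\overline{W_0}$.* Steps 1 and 2 give $\mathcal H_{\mathcal A}\subset\overline{W_0}$. The space $\mathcal H_{\mathcal A}$ reduces every $X(g)$ with $X\in\mathsf A$ and $g$ supported in an interval. By a partition of unity, each mode $X_s$ is, on $V$, a finite linear combination of such operators. Hence $\mathcal H_{\mathcal A}\cap W_0$ is an $\mathfrak{ns}$-submodule of $W_0$. It contains $\Omega$, so it equals $W_0$ by Proposition 2.

*Step 4: conclusion.* By Step 1 and (F2), $\mathcal A$ is a Möbius covariant subnet of $\mathcal B$. If $x\in\mathcal C_n(I)$, then $x\Omega\in\mathcal H_{\mathcal A}$ by Steps 2 and 3, so $x\in\mathcal A(I)$ by (F4). Thus $\mathcal A(I)=\mathcal C_n(I)$.

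The module $W_0$ is unitary and irreducible, and its lowest energy vector $\Omega$ satisfies $L_0\Omega=J_0\Omega=0$. It is therefore the vacuum module with central charge $c_n$. The projection onto $\overline{W_0}$ maps the core $V$ onto $W_0$, so $W_0$ is a core for each restricted $X(g)$. Hence the restriction of $\mathcal A$ to $\overline{W_0}$ is $\mathcal A_{c_n}$ by definition. Restriction is faithful on each $\mathcal A(I)$ because $\Omega$ is separating. ∎

## 5. The characters

In [CHKLX], one motivation for Theorem 1 is to justify the character formulae of the discrete series. Proposition 2 gives the Neveu–Schwarz characters directly in terms of affine ones.

Let $M$ be the integrable level $n$ module whose top space has spin $l/2$, where $0\le l\le n$. Let $|\mu|\le l$ and $\mu\equiv l \pmod 2$. The proof of Proposition 2, with $S=W_\mu$, describes the $\mu$-eigenspace of $H_0$ in two ways:

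$$\mathbb C[H_{-1},H_{-2},\dots]\otimes W_\mu\ \cong\ \bigoplus_pM[\mu+2p]\otimes F_p .$$

The multiplication map on the left is injective because the $H_m$ with $m>0$ act as derivatives. Take the trace of $t^Ez^{J_0}$ on both sides and cancel $\prod_{m>0}(1-t^m)^{-1}$. Since $E=L_0+\frac{\mu^2}{4(n+2)}$ on $W_\mu$, we obtain

$$\operatorname{tr}_{W_\mu}t^{L_0}z^{J_0}=\sum_{p\in\mathbb Z}t^{\frac{p^2}2-\frac{\mu^2}{4(n+2)}}\;z^{\,p+\frac\mu{n+2}}\;\operatorname{tr}_{M[\mu+2p]}t^{L_0^M},$$

where $L^M_0$ is the Sugawara energy. The lowest term comes from $p=0$. By Proposition 2, this is the character of the irreducible $\mathfrak{ns}$-module with lowest energy $\frac{l(l+2)-\mu^2}{4(n+2)}$ and charge $\frac{\mu}{n+2}$.
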